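\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\p}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\k}{\mathrm{k}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\SAut}{\mathrm{SAut}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\car}{\mathrm{char}}

\title[Conjugacy classes of special automorphisms]{A short proof of Blanc's theorems on conjugacy classes of special automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Blanc determined which conjugacy classes are closed in the group of polynomial automorphisms of the plane with Jacobian $1$, and proved that conjugates of a dynamically regular element do not degenerate, in any dimension. We give short proofs of both theorems, over any algebraically closed field. They use neither a valuative criterion nor a classification of conjugacy classes.
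\end{abstract}
\maketitle

\section{Introduction}
We work over an algebraically closed field $\k$ of arbitrary characteristic. Among invertible matrices, the diagonalisable ones are those whose conjugacy class is closed. Furter and Maubach \cite{FM} extended this to the group $\Aut(\A^2_\C)$; see also \cite{FK} for characteristic zero. The subgroup $\SAut(\A^n_\k)$ of automorphisms of Jacobian $1$ behaves differently, as the two theorems of Blanc \cite{Bl} stated below show. Our purpose is to simplify their proofs.

An automorphism $f$ of degree at least $2$ is \emph{dynamically regular} if $f$ and $f^{-1}$, seen as birational maps of $\p^n_\k$, have no common point of indeterminacy. An automorphism is \emph{algebraic} if its iterates have bounded degree. Conjugacy classes are always taken in $\SAut(\A^n_\k)$, whose topology is recalled in $\S\ref{Sub:Topology}$. A map with coefficients in $\k((t))$ \emph{has no pole} if these lie in $\k[[t]]$.

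\begin{theorem}[Blanc]\label{Thm:Regular}
Every dynamically regular $f\in\SAut(\A^n_\k)$ has the following properties.
\begin{enumerate}[$(1)$]
\item Let $\alpha\in\SAut(\A^n_{\k((t))})$, and suppose that $\alpha f\alpha^{-1}$ has no pole. Then $\alpha$ has no pole, $\alpha(0)\in\SAut(\A^n_\k)$, and $(\alpha f\alpha^{-1})(0)=\alpha(0)f\alpha(0)^{-1}$.
\item The set $C_d(f)=\{hfh^{-1}\mid h\in\SAut(\A^n_\k),\ \deg h\le d\}$ is closed for all $d$.
\item When $n=2$, the whole conjugacy class $C(f)$ is closed.
\item Suppose that $\k$ is uncountable, and let $\varphi\colon V\to\SAut(\A^n_\k)$ be a morphism from a variety. If $\varphi^{-1}(C(f))$ contains a locally closed subset $W\subset V$, then it contains $\overline W$.
\end{enumerate}
\end{theorem}

In the plane, every class is accounted for.

\begin{theorem}[Blanc]\label{Thm:Plane}
Let $f\in\SAut(\A^2_\k)$.
\begin{enumerate}[$(1)$]
\item For $f$ diagonalisable, $C(f)$ is closed.
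\item For $f$ algebraic and not diagonalisable, there is $F\in\SAut(\A^2_{\k[t]})$ with $F(t)\in C(f)$ for all $t\in\k^*$ and $F(0)$ diagonalisable. In particular, $C(f)$ is not closed.
\item For $f$ not algebraic, $C(f)$ is closed.
\end{enumerate}
\end{theorem}

\begin{remark}
The proofs are simpler than those of \cite{Bl} in three places.

First, the equation $f\circ h=h\circ g$ is linear in $h$ on the right and of higher degree on the left. We homogenise it in the \emph{coefficients of $h$}, together with the equation for $f^{-1}$. Dynamical regularity then says that there is no solution at infinity. This gives parts $(1)$ and $(2)$ of Theorem~\ref{Thm:Regular} together, and replaces both the valuative criterion and the study of images at infinity of maps and of families.

Second, we degenerate an arbitrary triangular map directly, without sorting such maps into normal forms. In characteristic $p$, one conjugation replaces two successive degenerations.

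Third, one lemma of linear algebra both bounds the conjugators of a diagonal map and shows that the limits of its conjugates are diagonalisable. No reduction to curves is needed, nor the closedness of the set of algebraic elements.
\end{remark}

\begin{remark}
Several ideas are borrowed. From \cite{Bl} come the comparison of the two sides of $fh=hg$ (made there with pole orders, in Proposition~3.3), the choice of a minimal conjugator (Proposition~3.6), and the use of a Frobenius power in the degeneration (Proposition~4.10). The reduction of words in $\S\ref{Sub:Words}$ is that of Friedland and Milnor \cite{FrM}. In $\S\ref{Sub:Diagonal}$, Lemma~\ref{Lem:Semisimple} and the annihilating polynomial are adapted from the complex case \cite[Proposition~2.3, Lemma~2.6]{FM}. Following an eigenvector and a fixed point to the limit is done in both \cite{FM} and \cite{Bl}.

All of this is proved below. Apart from standard algebraic geometry, we quote only the Jung--van der Kulk theorem and the bound on the degree of an inverse from \cite{BCW}. Both are also used in \cite{Bl}.
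\end{remark}

\section{Preliminaries}
This section collects classical facts on inverses ($\S\ref{Sub:Topology}$), on highest homogeneous parts ($\S\ref{Sub:Infinity}$) and on automorphisms of the plane ($\S\ref{Sub:Words}$). We write $G=\SAut(\A^n_\k)$. For $d\ge1$, we let $E_d$ be the vector space of endomorphisms of $\A^n_\k$ of degree at most $d$, and put $G_d=G\cap E_d$.

\subsection{Inverses and the topology}\label{Sub:Topology}
\begin{lemma}\label{Lem:Inverse}
$(1)$ If $R\subset R'$ are commutative rings and $h\in\SAut(\A^n_{R'})$ has its coefficients in $R$, then $h\in\SAut(\A^n_R)$.

$(2)$ The set $G_d$ is closed in $E_d$, and inversion is a morphism $G_d\to G_{d^{n-1}}$.
\end{lemma}
\begin{proof}
Let $h$ be an endomorphism of Jacobian $1$ over a ring $R$, with constant term $c$. Its linear part lies in $\SL(n,R)$. Solving degree by degree, we find that $h-c$ has a unique formal inverse $\hat h\in R[[x_1,\dots,x_n]]^n$ without constant term. The map $h$ is an automorphism exactly when $\hat h$ is polynomial, and then $h^{-1}=\hat h(x-c)$. This gives $(1)$.

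Taking for $R$ the coordinate ring of the closed set $\{\Jac=1\}\subset E_d$ shows that the coefficients of $\hat h$ are regular functions of $h$ on this set. Every automorphism $h$ over a field satisfies $\deg h^{-1}\le(\deg h)^{n-1}$ \cite[Theorem~1.5]{BCW}. So $G_d$ is the locus where the coefficients of $\hat h$ in degree $>d^{n-1}$ vanish, and $(2)$ follows.
\end{proof}

A subset of $G$ is \emph{closed} if it meets each $G_d$ in a closed set. A \emph{morphism} from a variety $V$ to $G$ is a morphism to some $G_d$. By the lemma, this is the same as a $V$-automorphism of $V\times\A^n_\k$ of Jacobian $1$, so these notions agree with those of \cite{Bl}.

\subsection{Highest homogeneous parts}\label{Sub:Infinity}
For $f\in G$ of degree at least $2$, let $f_+$ and $f_-$ be the homogeneous parts of highest degree of $f$ and of $f^{-1}$. The indeterminacy points of $f^{\pm1}$ are the zeros of $f_\pm$ on the hyperplane at infinity. Hence $f$ is dynamically regular if and only if
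\begin{equation}\label{Eq:Regular}
f_+\text{ and }f_-\text{ have no common zero in }\k^n\setminus\{0\}.
\end{equation}

\begin{lemma}\label{Lem:NotAlgebraic}
A dynamically regular element $f$ is not algebraic.
\end{lemma}
\begin{proof}
From $f^{-1}\circ f=\mathrm{id}$ we get $f_-\circ f_+=0$. By \eqref{Eq:Regular}, $f_+(\xi)\ne0$ therefore implies $f_+(f_+(\xi))\neq0$. So no iterate of $f_+$ is zero, and $\deg f^m=(\deg f)^m$ for all $m\ge 1$.
\end{proof}

\subsection{Words in dimension two}\label{Sub:Words}
Here $n=2$. Let $A=G_1$ be the affine subgroup of $G$, and let
$$J=\{(ax+P(y),\,a^{-1}y+c)\mid a\in\k^*,\ c\in\k,\ P\in\k[y]\}.$$
The Jung--van der Kulk theorem \cite{Ju,vdK} says that $\Aut(\A^2_\k)$ is generated by the affine and the triangular maps, that is, by $A$, $J$ and the maps $(\lambda x,y)$. The latter normalise $A$ and $J$, so $A$ and $J$ generate $G$.

A \emph{letter} is an element of $A\setminus J$ or of $J\setminus A$; these are the two \emph{types}. A \emph{word} of length $r\ge1$ is a product of $r$ letters of alternating types. Multiplying a letter by an element of $A\cap J$ gives a letter of the same type, so each element of $G\setminus(A\cap J)$ can be written as a word. We shall not need any uniqueness.

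\begin{lemma}\label{Lem:Degree}
The degree of a word is the product of the degrees of its letters. In particular, $\deg g^{-1}=\deg g$ for all $g\in G$. Words of even length are dynamically regular.
\end{lemma}
\begin{proof}
Let $w$ be a word that begins and ends in $J$, and let $D$ be the product of the degrees of its letters. We claim that $w_+=(\lambda y^D,0)$ with $\lambda\in\k^*$. This is clear for one letter. Assume it for $w$, and take $a\in A\setminus J$ and $j\in J\setminus A$. The second component of $a$ involves $x$, so that of $aw$ has highest part $\lambda'y^D$, with $\lambda'\ne0$. As $\deg j\ge2$, the claim follows for $jaw$. Affine letters at the ends do not change the degree, so the formula holds for all words.

Up to inversion, a word of even length is $f=aw$, with $a$ and $w$ as above. By the claim for $w$ and $w^{-1}$, the zero set of $f_+$ is the line $y=0$, and that of $f_-$ is the image of this line under the linear part of $a$. These lines differ because $a\notin J$, which gives \eqref{Eq:Regular}.
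\end{proof}

\begin{lemma}\label{Lem:Dichotomy}
For each $g\in G_d$ there is $w\in G_d$ such that $w^{-1}gw$ belongs to $J$ if $g$ is algebraic, and is a word of even length otherwise.
\end{lemma}
\begin{proof}
We may assume that $g$ is a word $s_1\cdots s_r$. If $r\ge3$ is odd, consider
$$s_1^{-1}gs_1=s_2\cdots s_{r-1}(s_rs_1).$$
Either this is a word of even length, or $s_rs_1\in A\cap J$ can be absorbed into $s_{r-1}$, leaving a word of length $r-2$. Repeating, we find $w=s_1\cdots s_i$, with $i\ge0$, such that $w^{-1}gw$ is a letter or a word of even length. Lemma~\ref{Lem:Degree} gives $\deg w\le d$. An affine letter can be conjugated further into $J$ by an element of $\SL(2,\k)$, which does not change $\deg w$. Finally, the elements of $J$ are algebraic, while words of even length are not, by Lemmas~\ref{Lem:NotAlgebraic} and~\ref{Lem:Degree}.
\end{proof}

\section{Conjugates of a dynamically regular automorphism}
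\subsection{The homogeneous conjugacy equations}
\begin{proposition}\label{Prop:Proper}
Let $f\in G$ be dynamically regular.
\begin{enumerate}[$(1)$]
\item If $h\in\SAut(\A^n_{\k((t))})$ and $h^{-1}fh$ has no pole, then $h$ has no pole.
\item If $S\subset G_d$ is closed, then $\{h^{-1}fh\mid h\in S\}$ is closed.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $e_\pm=\deg f^{\pm1}\ge2$, and let $H_\pm(z,x)=z^{e_\pm}f^{\pm1}(x/z)$ be the homogenisations of $f^{\pm1}$. For $g\in G$, a scalar $z$ and an endomorphism $h$, consider the two equations
\begin{equation}\label{Eq:Homogeneous}
H_+(z,h)=z^{e_+-1}\,(h\circ g),\qquad H_-(z,h)=z^{e_--1}\,(h\circ g^{-1}).
\end{equation}
They are homogeneous in $(z,h)$, because $h\mapsto h\circ g^{\pm1}$ is linear. For $z=1$, both say that $fh=hg$. For $z=0$, they read $f_+\circ h=f_-\circ h=0$. By \eqref{Eq:Regular}, $h$ then vanishes at every point of $\k^n$. Thus \emph{a solution with $z=0$ has $h=0$}.

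$(1)$ By Lemma~\ref{Lem:Inverse}, $g=h^{-1}fh$ lies in $\SAut(\A^n_{\k[[t]]})$. Let $m$ be the least integer such that $t^mh$ has no pole, and suppose that $m>0$. Then $(t^m,t^mh)$ solves \eqref{Eq:Homogeneous} over $\k[[t]]$. Setting $t=0$ gives a solution for $g(0)$ with $z=0$ and a non-zero endomorphism, a contradiction.

$(2)$ Fix $m\ge1$. The equations \eqref{Eq:Homogeneous} define a closed subset $Z$ of $\p(\k\oplus E_d)\times G_m$. It is contained in the chart $z\ne0$, which is $E_d\times G_m$. So $Z\cap(S\times G_m)$ is closed in $Z$, and hence in $\p(\k\oplus E_d)\times G_m$. Projective space being complete, its projection to $G_m$ is closed. This projection is $\{h^{-1}fh\mid h\in S\}\cap G_m$.
\end{proof}

\subsection{The degree of a conjugator in the plane}
\begin{lemma}\label{Lem:Conjugator}
Let $n=2$ and let $f$ be a word of even length. Then $C(f)\cap G_d\subset C_d(f)$ for all $d\ge1$.
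\end{lemma}
\begin{proof}
Let $g\in C(f)\cap G_d$, and call $h\in G$ a conjugator if $g=hfh^{-1}$. We may assume that no conjugator lies in $A\cap J$, and choose one, $h$, that is a word of least possible length. The words $f$ and $f^{-1}$ end with letters of different types. After replacing $(f,g)$ by $(f^{-1},g^{-1})$ if necessary, the last letter of $f$ and the first letter of $h^{-1}$ have different types.

Cut the two words as $h=h_1h_2$ and $f=f_1f_2$, where $h_2$ and $f_1$ both have $i\ge0$ letters, $c=h_2f_1$ lies in $A\cap J$, and $i$ is maximal. As $hf=h_1cf_2$ is again a conjugator, the choice of $h$ implies that $f_2$ is not empty. Absorb $c$ into the first letter of $f_2$. If $h_1$ ends with a letter of the same type, merge the two; the result is still a letter, since $i$ is maximal. This writes $hf$ as a word ending with the same type as $f$. Hence $g=(hf)h^{-1}$ is a word as it stands, and Lemma~\ref{Lem:Degree} gives $\deg h\le\deg g$.
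\end{proof}

\begin{proof}[Proof of Theorem~$\ref{Thm:Regular}$]
$(1)$ By Proposition~\ref{Prop:Proper}, $\alpha^{-1}$ has no pole. So $\alpha\in\SAut(\A^n_{\k[[t]]})$ by Lemma~\ref{Lem:Inverse}, and we can set $t=0$.

$(2)$ Apply Proposition~\ref{Prop:Proper} to $S=\{h\in G\mid h^{-1}\in G_d\}$, which is a closed subset of $G_{d^{n-1}}$ by Lemma~\ref{Lem:Inverse}.

$(3)$ By Lemmas~\ref{Lem:NotAlgebraic}--\ref{Lem:Dichotomy}, we may replace $f$ by a conjugate that is a word of even length, and this is still dynamically regular. Lemma~\ref{Lem:Conjugator} gives $C(f)\cap G_d=C_d(f)\cap G_d$, which is closed by $(2)$.

$(4)$ We may assume that $W$ is irreducible. It is covered by the sets $\varphi^{-1}(C_d(f))$, which are closed by $(2)$. Over an uncountable algebraically closed field, an irreducible variety is not a countable union of proper closed subsets. So one of these sets contains $W$, and therefore $\overline W$.
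\end{proof}

\section{Conjugates of an algebraic automorphism of the plane}
From now on $n=2$, and we write $\delta_\mu=(\mu x,\mu^{-1}y)$. These maps commute with the maps $(\lambda x,y)$, so an element of $G$ is diagonalisable in $\Aut(\A^2_\k)$ if and only if it is conjugate in $G$ to some $\delta_\mu$.

\subsection{Degeneration to a diagonal map}
\begin{proposition}\label{Prop:Degeneration}
For each $f\in J$ there is $F\in\SAut(\A^2_{\k[t]})$ such that $F(t)\in C(f)$ for all $t\in\k^*$ and $F(0)$ is diagonal.
\end{proposition}
\begin{proof}
Write $f=(ax+P(y),a^{-1}y+c)$, so that
\begin{equation}\label{Eq:Scaling}
\delta_tf\delta_t^{-1}=(ax+tP(ty),\,a^{-1}y+t^{-1}c).
\end{equation}
This is a suitable family if $c=0$. If $P=0$, it becomes one on replacing $t$ by $t^{-1}$. When $a\neq1$, conjugation by a translation in $y$ makes $c=0$. So we may assume that $a=1$, $c\ne0$ and $P\ne0$. If $\car(\k)=0$, then $P(y)=R(y+c)-R(y)$ for a polynomial $R$, and conjugation by $(x-R(y),y)$ makes $P=0$.

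Let now $\car(\k)=p>0$. Using \eqref{Eq:Scaling} with a suitable $t\in\k^*$, we may assume that $P$ is monic, say of degree $d$. Choose a power $q>2d+1$ of $p$, and put
$$m=2qd+1<q^2,\qquad Y=t^my+t^{-2q}+c\,(x/t)^q,\qquad \alpha=(t^{-m}x,\,Y).$$
Then $\alpha\in\SAut(\A^2_{\k[t,t^{-1}]})$, and $t^{2q}Y\equiv1$ modulo $t^q$ in $\k[t,x,y]$. Hence $t^{2qd}P(Y)=1+t^qU$ for some $U\in\k[t,x,y]$. Define
$$F=\bigl(x+t(1+t^qU),\ y-c\,t^{q^2-m}U^q\bigr).$$
Since taking $q$-th powers is additive,
$$\alpha F=\bigl(t^{-m}x+P(Y),\ Y-c\,t^{q^2}U^q+c\,(1+t^qU)^q\bigr)=\bigl(t^{-m}x+P(Y),\ Y+c\bigr)=f\alpha.$$
So $F=\alpha^{-1}f\alpha$. It lies in $\SAut(\A^2_{\k[t]})$ by Lemma~\ref{Lem:Inverse}, and $F(0)$ is the identity.
\end{proof}

\subsection{The class of a diagonal map}\label{Sub:Diagonal}
Each $g\in G$ acts linearly on $\k[x,y]$ by $g^*(Q)=Q\circ g$. We call $g$ \emph{semisimple} if $\k[x,y]$ is spanned by eigenvectors of $g^*$. This property is invariant under conjugation. As products of eigenvectors are eigenvectors, it holds as soon as $x$ and $y$ are sums of eigenvectors.

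\begin{lemma}\label{Lem:Semisimple}
A semisimple element $g\in G_d$ is equal to $h\delta_\nu h^{-1}$ for some $\nu\in\k^*$ and $h\in G_{d^4}$.
\end{lemma}
\begin{proof}
Writing $x$ and $y$ as sums of eigenvectors shows that $g$ is algebraic. Lemma~\ref{Lem:Dichotomy} gives $w\in G_d$ such that $j=w^{-1}gw=(\nu x+P(y),\nu^{-1}y+c)$, and $\deg j\le d^3$. As $j$ is semisimple, $j^*$ is diagonalisable on the invariant subspaces $\k x\oplus\k[y]_{\le d^3}$ and $\k y\oplus\k$. It therefore has eigenvectors of the form $x+R(y)$, with $\deg R\le d^3$, and $y+b$. Their eigenvalues must be $\nu$ and $\nu^{-1}$. So $\rho=(x+R(y),y+b)$ satisfies $\rho j=\delta_\nu\rho$, and we take $h=w\rho^{-1}$.
\end{proof}

\begin{proposition}\label{Prop:Diagonal}
The class $C(\delta_\mu)$ is closed for every $\mu\in\k^*$.
\end{proposition}
\begin{proof}
We may assume that $\mu\ne1$. A conjugate of $\delta_\nu$, with $\nu\ne1$, has exactly one fixed point, and its derivative there has eigenvalues $\nu$ and $\nu^{-1}$. Since $(y,-x)$ conjugates $\delta_\nu$ to $\delta_{1/\nu}$, such a map lies in $C(\delta_\mu)$ if and only if $\nu=\mu^{\pm1}$, that is, if and only if this derivative has trace $\mu+\mu^{-1}$.

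Fix $d$, put $D=d^4$, and let $X$ be the closure of $X_0=C(\delta_\mu)\cap G_d$ in $G_d$. We must show that $X=X_0$. By Lemma~\ref{Lem:Semisimple}, each $g\in X_0$ is $h\delta_\mu h^{-1}$ for some $h\in G_D$. The components $u,v$ of $h^{-1}$ have degree at most $D$ and satisfy $g^*u=\mu u$ and $g^*v=\mu^{-1}v$. Moreover, $x$ and $y$ are polynomials of degree at most $D$ in $u,v$. Let $\Pi$ be the monic polynomial whose roots, all simple, are the distinct values $\mu^i$ with $|i|\le D$. We obtain:
\begin{enumerate}[$(a)$]
\item $\Pi(g^*)(x)=\Pi(g^*)(y)=0$;
\item the linear map $g^*-\mu\colon\k[x,y]_{\le D}\to\k[x,y]_{\le dD}$ is not injective.
\end{enumerate}
Both conditions are given by polynomial equations in the coefficients of $g$, so they hold for all $g\in X$. By $(a)$, such a $g$ is semisimple, and by $(b)$ it is not the identity. By Lemma~\ref{Lem:Semisimple}, it is conjugate to some $\delta_\nu$ with $\nu\ne1$.

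It follows that the projection from
$$\Phi=\{(g,\xi)\in X\times\A^2_\k\mid g(\xi)-\xi=0\}$$
to $X$ is bijective. The Jacobian of these two equations with respect to $\xi$ is $(\nu-1)(\nu^{-1}-1)$, which is non-zero at each point of $\Phi$. The projection is thus \'etale, hence open \cite[Chapter~I, \S\S2--3]{Mi}, and so is a homeomorphism. The trace of the derivative of $g$ at $\xi$ is a regular function on $\Phi$. It equals $\mu+\mu^{-1}$ above the dense subset $X_0$, and therefore everywhere. Hence $X=X_0$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{Thm:Plane}$]
Part $(1)$ is Proposition~\ref{Prop:Diagonal}. In case $(2)$, $f$ is conjugate to an element of $J$ by Lemma~\ref{Lem:Dichotomy}, and Proposition~\ref{Prop:Degeneration} provides $F$. The preimage of $C(f)$ under $F\colon\A^1_\k\to G$ is $\A^1_\k\setminus\{0\}$, so $C(f)$ is not closed. In case $(3)$, $f$ is conjugate to a dynamically regular element by Lemmas~\ref{Lem:Degree} and~\ref{Lem:Dichotomy}, and Theorem~\ref{Thm:Regular}$(3)$ applies.
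\end{proof}

\end{document}
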